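# A short proof of Muñoz's Bogomolov inequality for complex 4-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz used Spin(7)-instantons to strengthen the Bogomolov inequality for polystable bundles on abelian fourfolds. We deduce his inequality from the Chern–Weil formula and one identity for four real numbers with sum zero. The proof works on every complex 4-torus. It also gives the equality case and a sharp bound in the opposite direction.

## 1. Introduction

### 1.1 The theorem

Let $X=V/\Gamma$ be a complex torus of dimension 4. We identify each cohomology class with its constant representative and usually omit wedge signs. Fix a constant Kähler form $\omega$, with metric $g$ and volume form $\mathrm{vol}=\omega^4/24$. Norms of forms are pointwise norms for $g$.

Every real constant $(2,2)$-form $\beta$ has a unique Lefschetz decomposition
$$\beta=\beta_0+\beta_1\omega+k\,\omega^2,\qquad \beta_0\,\omega=0,\quad \beta_1\omega^3=0,\quad k\in\mathbb R .$$
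Following Muñoz, put
$$k_m(\beta_0)=\frac14\max\Big\{\frac{\beta_0\,c\,\bar c}{\mathrm{vol}}\ :\ c\in H^{2,0}(X),\ |c|=1\Big\}.$$
For a complex vector bundle $E$ of rank $r$, put
$$\beta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2 .$$

A unitary connection on $E$ is *traceless $\omega$-HYM* if the trace-free part of its curvature is primitive of type $(1,1)$. The Donaldson–Uhlenbeck–Yau theorem [D, UY] states that a polystable holomorphic bundle on a compact Kähler manifold has a Hermitian metric whose Chern curvature $F$ satisfies $i\Lambda_\omega F=\mathrm{const}\cdot\mathrm{Id}$. So every $\omega$-polystable bundle has a traceless $\omega$-HYM connection.

**Theorem 1.** *Let $E$ be an $\omega$-polystable bundle on $X$ or, more generally, a bundle with a traceless $\omega$-HYM connection. Write $\beta(E)=\beta_0+\beta_1\omega+k\omega^2$. Then for all $c\in H^{2,0}(X)$,*
$$-8k\,|c|^2\ \le\ \frac{\beta_0\,c\,\bar c}{\mathrm{vol}}\ \le\ 4k\,|c|^2. \tag{1}$$
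*In particular $k\ge k_m(\beta_0)$, that is,*
$$\beta(E)\cup[\omega]^2\ \ge\ k_m(\beta_0)\,[\omega]^4. \tag{2}$$

### 1.2 Previous results

The classical Bogomolov inequality says that $k\ge0$. For abelian fourfolds, (2) is the main theorem of Muñoz [M1]. It is stated in his introduction and again, with its equality case, as his Theorem 22. (The latter prints "min" for "max". We prove the stronger statement, with "max".) His proof has four steps.

1. It compares the $\mathrm{Spin}(7)$- and $\mathrm{SU}(4)$-decompositions of forms. Using a result of Lewis [Le], it finds a quadratic equation for the rotations of the complex structure that keep a connection traceless HYM.
2. It shows that every point of this quadric is singular, so the quadratic form is semidefinite.
3. It determines the sign by a convexity argument and Mistretta's existence theorem for stable bundles [Mi]. This step uses projectivity.
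4. It passes from the special forms $c$ that define rotations to all $c$, using more representation theory.

Muñoz also treats tori with a nonzero rational primitive $(1,1)$-class. He conjectures that the sign in step 3 is the same on every Kähler 4-torus [M1, Remark 21 and the paragraph after it]. His sequel [M2, §4.1] restates the result of steps 1–3 for algebraic tori, and quotes [M1] for the proof.

A related inequality holds for degree-zero HYM bundles on hyperkähler manifolds. It goes back to Verbitsky [V], and is proved in [M2, §3.2] by comparing the Yang–Mills energy identities of two complex structures. Each of Muñoz's rotations lies in a flat hyperkähler family, so that argument can be adapted to replace steps 1–3, without projectivity. This is the shortest route I can assemble from the literature. It still needs the auxiliary complex structures, and it still needs step 4 to reach a general $c$.

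### 1.3 What is new

The new ingredient is Lemma 2, which writes the difference between the two sides of Muñoz's inequality as an explicit sum of squares, for all $c$ at once. It replaces all four steps above. Section 2 is the complete proof of Theorem 1. It uses no second complex structure, no representation theory and no auxiliary bundle.

As in [M1], the Donaldson–Uhlenbeck–Yau theorem serves only to turn polystability into a connection. It is not needed for the HYM formulation, which is that of [M1, Theorem 22]. No result of [M1] or [M2] is used.

The same identity gives the lower bound in (1), which I have not found in the literature. In Section 3 it gives Muñoz's equality case and the non-projective statement he conjectured.

Integrating a pointwise curvature inequality is the method of Lübke's proof of the classical inequality [Lü]. See [CW, PRT] for extensions that take a Hodge–Riemann property as a hypothesis. Muñoz himself checks classes $-\alpha^2$ against one special form $c$, as an example [M1, Lemma 25]. He puts $c$ in normal form, whereas we diagonalize $\alpha$.

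## 2. Proof of Theorem 1

In unitary coordinates $z_1,\dots,z_4$ on $V$, put $e_j=\frac i2\,dz_j\wedge d\bar z_j$. The $e_j$ commute and satisfy
$$e_j^2=0,\qquad \omega=\sum_j e_j,\qquad \mathrm{vol}=e_1e_2e_3e_4 .$$
Write $c=\frac12\sum_{p<q}c_{pq}\,dz_p\wedge dz_q$. Then $|c|^2=\sum_{p<q}|c_{pq}|^2$ and
$$e_1e_2\,c\,\bar c=|c_{34}|^2\,\mathrm{vol}, \tag{3}$$
and likewise for the other pairs of indices. In particular $\omega^2c\,\bar c=2|c|^2\,\mathrm{vol}$.

For any real constant $(2,2)$-form $\beta=\beta_0+\beta_1\omega+k\omega^2$, define
$$D_\beta(c)=\frac{(2k\omega^2-\beta_0)\,c\,\bar c}{\mathrm{vol}}=4k|c|^2-\frac{\beta_0\,c\,\bar c}{\mathrm{vol}} .$$
Both $D_\beta(c)$ and $k=k(\beta)$ are linear in $\beta$ and independent of coordinates. Inequality (1) reads
$$0\le D_\beta(c)\le 12\,k(\beta)\,|c|^2. \tag{4}$$

Let $\alpha$ be a real primitive $(1,1)$-form on $V$. By the spectral theorem, there are unitary coordinates in which
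$$\alpha=\sum_j\lambda_je_j,\qquad \lambda_j\in\mathbb R,\qquad \lambda_1+\lambda_2+\lambda_3+\lambda_4=0 .$$

**Lemma 2.** *In these coordinates,*
$$D_{-\alpha^2}(c)=\sum_{p<q}(\lambda_p+\lambda_q)^2\,|c_{pq}|^2 . \tag{5}$$
*Moreover, $\beta=-\alpha^2$ satisfies (4).*

*Proof.* Put
$$s=\sum_j\lambda_j^2,\qquad \sigma=\sum_j\lambda_j^2e_j,\qquad Q=\sum_{p<q}(\lambda_p+\lambda_q)^2e_pe_q .$$
Expanding the squares gives $Q=\sigma\omega+\alpha^2$. The coefficient of $e_1e_2e_3$ in $Q\omega$ is
$$(\lambda_1+\lambda_2)^2+(\lambda_1+\lambda_3)^2+(\lambda_2+\lambda_3)^2=\lambda_1^2+\lambda_2^2+\lambda_3^2+(\lambda_1+\lambda_2+\lambda_3)^2=s. \tag{6}$$
By symmetry, $Q\omega=\frac s6\omega^3$. Also $\sigma\omega^3=\frac s4\omega^4$. Hence the Lefschetz decomposition of $-\alpha^2=\sigma\omega-Q$ is
$$-\alpha^2=\Big(\frac s6\,\omega^2-Q\Big)+\Big(\sigma-\frac s4\,\omega\Big)\omega+\frac s{12}\,\omega^2 .$$
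Thus $12k=s$ and $2k\omega^2-\beta_0=Q$.

Now (5) follows from (3), because $(\lambda_1+\lambda_2)^2=(\lambda_3+\lambda_4)^2$, and likewise for the other pairs. By (6), each coefficient $(\lambda_p+\lambda_q)^2$ lies between $0$ and $s=12k$. This gives (4). ∎

*Proof of Theorem 1.* Let $F^0$ be the trace-free curvature of a traceless $\omega$-HYM connection on $E$, and put $\Theta=\frac{i}{2\pi}F^0$. By Chern–Weil theory, $\beta(E)$ is represented by the closed form
$$\phi=-\tfrac12\operatorname{tr}(\Theta\wedge\Theta).$$
All translates of $\phi$ are cohomologous, so the constant representative of $\beta(E)$ is the mean of $\phi(x)$ over $x\in X$.

At a point $x$, choose a real basis $(H_\nu)$ of the trace-free Hermitian endomorphisms of $E_x$ with $\operatorname{tr}(H_\mu H_\nu)=2\delta_{\mu\nu}$. Then $\Theta(x)=\sum_\nu\alpha_\nu(x)\otimes H_\nu$, where the $\alpha_\nu(x)$ are real primitive $(1,1)$-forms. Therefore
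$$\phi(x)=-\sum_\nu\alpha_\nu(x)^2. \tag{7}$$

Fix $c$. By Lemma 2, each $-\alpha_\nu(x)^2$ satisfies (4). Since (4) is linear in $\beta$, it holds for the sum $\phi(x)$, and then for the mean $\beta(E)$. This proves (1).

Maximizing over $|c|=1$ gives $k\ge k_m(\beta_0)$. This is (2), because $\beta(E)\,\omega^2=k\,\omega^4$. ∎

## 3. The equality case

This section is not needed for Theorem 1. It recovers the remaining assertion of [M1, Theorem 22]: equality holds exactly when the connection survives a rotation of the complex structure.

By the normal form for complex skew-symmetric matrices [Y], every $c\in H^{2,0}(X)$ can be written in suitable unitary coordinates as
$$c=a\,dz_1\wedge dz_2+b\,dz_3\wedge dz_4,\qquad a,b\ge0. \tag{8}$$
Here $|c|^2=4(a^2+b^2)$ and $|c\wedge c|=8ab$. Call $c\neq0$ *quaternionic* if $|c\wedge c|=|c|^2$, that is, if $a=b$.

In that case $c=a(\omega_J+i\omega_K)$ for the standard flat hyperkähler structure $(g,I,J,K)$ in these coordinates, where $\omega_I=\omega$. The form
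$$\omega_c=2\,\frac{\omega+\operatorname{Re}c}{|\omega+\operatorname{Re}c|}=\frac{\omega_I+a\,\omega_J}{\sqrt{1+a^2}}$$
is the Kähler form of $g$ for the complex structure $I_c=(I+aJ)/\sqrt{1+a^2}$. It is the *Spin-rotation* of $\omega$ via $\gamma=\operatorname{Re}c$ in the sense of [M1, §4].

For quaternionic $c$, formula (8) gives $\omega\,c\,\bar c=\frac23a^2\omega^3$, so $\beta_1\omega\,c\,\bar c=0$. Also, $c^2$ and $\bar c^2$ have zero product with every $(2,2)$-form. Hence
$$2(\beta-3k\omega^2)\,\gamma^2=(\beta-3k\omega^2)\,c\,\bar c=-D_\beta(c)\,\mathrm{vol}. \tag{9}$$
Theorem 1 therefore gives $(\beta(E)-3k\omega^2)\gamma^2\le0$ on every Kähler 4-torus. This is the statement conjectured in [M1].

**Theorem 3** (cf. [M1, Theorems 14 and 22] and [V, Theorem 2.5]). *Let $\nabla$ be a traceless $\omega$-HYM connection on $E$, and let $\beta=\beta(E)$. For quaternionic $c$, the following are equivalent:*

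* *(i) $\beta_0\,c\,\bar c=4k|c|^2\,\mathrm{vol}$, that is, $D_\beta(c)=0$;*
* *(ii) $\nabla$ is traceless $\omega_c$-HYM;*
* *(iii) $\beta$ has type $(2,2)$ for $I_c$.*

*Moreover, $k=k_m(\beta_0)$ if and only if these conditions hold for some quaternionic $c$.*

*Proof.* To a real 2-form $\alpha$ attach the skew endomorphism $\hat\alpha$ with $\alpha=g(\hat\alpha\,\cdot,\cdot)$. For $\alpha$ as in Lemma 2,
$$\exp(t\hat\alpha)=\operatorname{diag}(e^{it\lambda_j})\in \mathrm{SU}(V).$$
Pullback by this map multiplies $c_{pq}$ by $e^{it(\lambda_p+\lambda_q)}$. By (5), $D_{-\alpha^2}(c)=0$ exactly when this one-parameter group fixes $c$.

Let $G\subset\mathrm{SU}(V)$ be generated by the one-parameter groups of all the forms $\alpha_\nu(x)$ in (7). The number $D_\beta(c)$ is the mean of the continuous function $D_{\phi(x)}(c)=\sum_\nu D_{-\alpha_\nu(x)^2}(c)$, whose terms are nonnegative. So for every $c\in H^{2,0}(X)$,
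$$D_\beta(c)=0\iff G\text{ fixes }c. \tag{10}$$

(i)⇒(ii). The group $G$ fixes $g$, $\omega$ and $c$, hence also $\omega_c$ and $I_c$. So each $\hat\alpha_\nu(x)$ commutes with $I_c$, which means that $\alpha_\nu(x)$ has type $(1,1)$ for $I_c$. It is orthogonal to $\omega$ and to $\operatorname{Re}c$, hence to $\omega_c$. So it is $\omega_c$-primitive.

(ii)⇒(iii). Each $\phi(x)$ has type $(2,2)$ for $I_c$, and so does the mean $\beta$.

(iii)⇒(i). The form $\beta$ is invariant under the circles $\exp(tI)$ and $\exp(tI_c)$, which generate the group of unit quaternions. This group preserves $\mathrm{vol}$ and has $\omega_I,\omega_J,\omega_K$ in one orbit. Therefore
$$\beta\,\omega_J^2=\beta\,\omega_K^2=\beta\,\omega_I^2=24k\,\mathrm{vol}.$$
Since $c\,\bar c=a^2(\omega_J^2+\omega_K^2)$ and $|c|^2=8a^2$, we get $\beta\,c\,\bar c=48a^2k\,\mathrm{vol}=3k\,\omega^2c\,\bar c$. By (9), $D_\beta(c)=0$.

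For the last assertion, note that $\min_{|c|=1}D_\beta(c)=4(k-k_m(\beta_0))\ge0$. So (i) implies $k=k_m(\beta_0)$.

Conversely, suppose $k=k_m(\beta_0)$. By (10), $G$ fixes some $c\ne0$, which we write as in (8). The group $G$ preserves the Hermitian product and the form $\theta=dz_1\wedge\dots\wedge dz_4$. So it also fixes the $(2,0)$-form $c^*$ defined by
$$u\wedge c^*=\tfrac14\langle u,c\rangle\,\theta\qquad\text{for all }u\in H^{2,0}(X).$$
Explicitly, $c^*=b\,dz_1\wedge dz_2+a\,dz_3\wedge dz_4$. Thus $c+c^*$ is quaternionic and fixed by $G$, and it satisfies (i) by (10). ∎

## 4. Two remarks

**Both constants in (1) are sharp.** Let $X=(\mathbb C/\mathbb Z[i])^4$ with $\omega=\sum e_j$. Let $L$ be a line bundle with $c_1(L)=\alpha=e_1+e_2-e_3-e_4$. It has degree zero, so $E=L\oplus L^{-1}$ is polystable, with $\beta(E)=-\alpha^2$ and $k=\frac13$. By (5),
$$D_{\beta(E)}(c)=4\big(|c_{12}|^2+|c_{34}|^2\big).$$
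So $c=dz_1\wedge dz_3$ attains the upper bound in (1), and $c=dz_1\wedge dz_2$ attains the lower bound.

**The component $\beta_1$ must be removed.** In [M1, §6] the inequality is restated as $(\beta-3k\omega^2)\,c\,\bar c\le0$. By (9) this is correct for quaternionic $c$, but it fails for general $c$. Take $\beta=-(e_1-e_2)^2=2e_1e_2$ and $c=\frac12dz_3\wedge dz_4$. Then $k=\frac16$ and $(\beta-3k\omega^2)\,c\,\bar c=\mathrm{vol}$. This does not affect Muñoz's main theorem, but it is the reason Lemma 2 works with $2k\omega^2-\beta_0$.
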